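\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}

\title[Multiplicity of Real Hypersurfaces Modulo 2]
{Multiplicity of Real Hypersurfaces Modulo 2:\\
Tangent Cones Singular along Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider real analytic hypersurface germs in $\R^n$ for which the odd
part of the link of the tangent cone has a singular set of dimension at most
one. The multiplicity mod 2 of such germs is an ambient bi-Lipschitz invariant
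if and only if $n\not\equiv2\pmod4$. If the singular set is finite, it is an
invariant for every $n\ge3$.
\end{abstract}
\maketitle

A bi-Lipschitz homeomorphism can change the multiplicity of a real analytic
germ, but in many cases it preserves the parity. This was proved for curves by
Risler \cite{ris} (see also \cite{fkp}) and for surfaces in $\R^3$ by Sampaio
\cite{sam2}. For homeomorphisms which are also subanalytic and arc-analytic, it
was proved for hypersurfaces by Valette \cite{val}, and in general by Fernandes,
Jelonek and Sampaio \cite{fjs}. For arbitrary real analytic sets and arbitrary
bi-Lipschitz maps the parity can change \cite{neg}.

For hypersurfaces the question is the real metric form of Zariski's
multiplicity problem. Valette \cite{val} showed that the parity is determined by
a subset $Z$ of the unit sphere, the odd part of the tangent cone. He deduced its
invariance under subanalytic bi-Lipschitz homeomorphisms of $\R^n$ under
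additional assumptions on the tangent cone. Here we answer the question whenever
the singular set of $Z$ has dimension at most one. There is no condition on the
type of the singularities, and the homeomorphism need not be subanalytic. The
answer depends on $n$ modulo 4. We do not decide the case of a two-dimensional
singular set, which first occurs in $\R^5$, and we consider only homeomorphisms
of the ambient space.

The invariance theorem (Theorem \ref{t:main}) is stated in section \ref{Odd}.
Two equivalent germs of different parities would give two involutions of $\R^n$
preserving the cone over $Z$. One preserves the two sides of the cone, and the
other exchanges them. If $Z$ is nonsingular this is excluded by the Euler
characteristic of a side. In section \ref{Half} we compute the correction due to
the singular set, in terms of Euler characteristics of links.

Two finer invariants are then needed. For $n$ odd we use the Kervaire
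semicharacteristic (section \ref{Semi}). Its use as an obstruction to free
actions of finite groups is due to Lee \cite{lee}. For $n$ divisible by 4 we
attach a signature to the singular curves and show that these signatures form a
cycle (section \ref{Sign}). The sign which makes this argument work is reversed
when $n\equiv2\pmod4$. In section \ref{Ex} we construct examples which show that
these dimensions must be excluded (Theorem \ref{t:ex}).

Throughout, $n\ge3$, $m=n-1$, and $S$ is the unit sphere of $\R^n$. For
$Y\subset S$ we put $\widehat Y=\{tx\mid x\in Y,\ t>0\}$. Homology has
coefficients $\Z/2$ unless otherwise stated, and $\chi$ is the alternating sum of
the Betti numbers $b_i$. Simplices are open. A union of simplices of a
triangulation is homotopy equivalent to the order complex of its poset of
simplices, and we pass freely from one to the other. We use the fact that
semialgebraic triangulations of $S$ are combinatorial \cite{sy}.

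\section{The odd part of the tangent cone}\label{Odd}

\subsection{Definitions and main theorem}
Let $X\subset(\R^n,0)$ be a real analytic germ of dimension $n-1$. Each
$(n-1)$-dimensional irreducible component of $X$ has a principal ideal. Let $f$
be the product of generators of these ideals. The {\it multiplicity} $m(X)$ is the
order of $f$. Outside an analytic set $E_X$ of dimension at most $n-2$, the germ
$X$ is given by $f=0$, and $df\neq0$ along it.

Let $p$ be the initial form of $f$. Let $P$ and $N$ be the interiors in $S$ of
$\{p\ge0\}$ and $\{p\le0\}$, and let $Z=S\setminus(P\cup N)$. Then
$\overline P=P\cup Z$ and $\overline N=N\cup Z$. Thus $Z$ is the set across which
$p$ changes sign; it is the {\it odd part} of the tangent cone ({\it cf.}\
\cite{val}). The antipodal map $\tau$ exchanges $P$ and $N$ if $m(X)$ is odd, and
preserves them if $m(X)$ is even.

Let $\Sigma$ be the closure of the set of points at which $Z$ does not have the
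local homology of $\R^{n-2}$, and put
\[
d(X)=\dim\Sigma .
\]
The set $\Sigma$ lies in the singular set of $Z$, so $d(X)\le n-3$. For $x\in Z$
let $P_x$ and $N_x$ be the intersections of $P$ and $N$ with a small ball about
$x$. By Alexander duality, $P_x$ and $N_x$ are acyclic if $x\notin\Sigma$.

\begin{thm}\label{t:main}
Let $X,Y\subset(\R^n,0)$ be real analytic germs of dimension $n-1$, and suppose
that a germ of bi-Lipschitz homeomorphism of $(\R^n,0)$ carries $X$ onto $Y$. Then
$m(X)\equiv m(Y)\pmod2$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d(X)\le0$;
\item[(b)] $d(X)\le1$ and $n\not\equiv2\pmod4$.
\end{enumerate}
\end{thm}

For $n\le4$ the hypothesis of (b) is automatic. For $n=5$ it holds whenever $Z$ is
nonsingular in codimension one.

\subsection{Two involutions}
Let $g$, $q$, $P'$, $N'$ be the objects defined for $Y$ as $f$, $p$, $P$, $N$ were
for $X$. We use the rescaling argument of \cite{sam1}.

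\begin{prop}\label{p:tangent}
After replacing $g$ by $-g$ if necessary, there is a homeomorphism $\psi$ of
$\R^n$, fixing $0$, with $\psi(\widehat P)=\widehat{P'}$ and
$\psi(\widehat N)=\widehat{N'}$.
\end{prop}

\begin{proof}
Let $\varphi$ be the given homeomorphism, defined on a small ball. The closed set
$E=E_X\cup\varphi^{-1}(E_Y)$ has $(n-1)$-dimensional Hausdorff measure zero, so
its complement in the ball is connected. At a point of $X\setminus E$, the map
$\varphi$ takes the two sides of $X$ to the two sides of $Y$. Hence
$\sgn f\cdot\sgn(g\circ\varphi)$ extends to a locally constant function off $E$,
and we may assume that $f\cdot(g\circ\varphi)\ge0$.

By the Arzel\`a--Ascoli theorem, the maps $x\mapsto\varphi(tx)/t$ converge along
some sequence $t\to0^+$ to a bi-Lipschitz homeomorphism $\psi$ of $\R^n$. In the
limit $p\cdot(q\circ\psi)\ge0$. The zero sets of $p$ and $q$ are nowhere dense, so
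$p\ge0$ on an open set $U$ if and only if $q\ge0$ on $\psi(U)$. The same holds with
the opposite signs.
\end{proof}

In particular $d(X)=d(Y)$. From now until the end of section \ref{Sign} we assume
that $d(X)\le1$, that $m(X)$ is odd, and that $m(Y)$ is even. Put
$\sigma=\psi^{-1}\tau\psi$. Then
\begin{equation}\label{e:inv}
\tau\widehat P=\widehat N,\qquad \sigma\widehat P=\widehat P,\qquad
\sigma\widehat N=\widehat N .
\end{equation}
Note that $\sigma$ need not preserve $S$. Since $P$ is homotopy equivalent to $P'$,
on which $\tau$ acts freely,
\begin{equation}\label{e:even}
\chi(P)\equiv0\pmod2 .
\end{equation}

\subsection{Nodes, arcs and circles}\label{Strata}
Lift to $S$ a semialgebraic triangulation of $\RP^m$ compatible with $Z/\tau$ and
with the coordinate hyperplanes. Then $\Sigma$ is a $\tau$-invariant graph. For a
simplex $c\subset Z$, let $P_c$ and $N_c$ be the intersections of $P$ and $N$ with
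the open star of $c$. They are homotopy equivalent to $P_x$ and $N_x$ for $x\in c$.

Call a point of $\Sigma$ {\it ordinary} if, near it, $\Sigma$ is a 1-manifold on
which the sheaves associated to $U\mapsto H^*(U\cap P;\Z)$ and
$U\mapsto H^*(U\cap N;\Z)$ are locally constant. Points of edges are ordinary. A
vertex $v$ is ordinary if it lies on exactly two edges $e$ of $\Sigma$, and for both
of them $P_e\subset P_v$ and $N_e\subset N_v$ are integral homology equivalences.
The other vertices of $\Sigma$ are the {\it nodes}. The components of the set of
ordinary points are open {\it arcs} and {\it circles}. The same definition, applied
in $\R^n\setminus0$, characterizes the cones over these strata topologically. So
$\sigma$ and $\tau$ permute the nodes, the arcs, and the circles.

Neither involution fixes a node or an arc, since $\R$ and $\R^2$ have no free
involutions. The union of two perfect matchings of a finite set is a bipartite
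graph. Hence there is a set $\cA$ of nodes and arcs such that
\[
\sigma\cA=\tau\cA=\{\text{nodes and arcs not in }\cA\}.
\]
Let $A_0$ be the union of the members of $\cA$. We enlarge it to a union of
simplices $A$ as follows. On a circle $C=\tau C$ we add a half-open arc from a vertex
$x$ to $\tau x$. For each pair of circles $C\ne\tau C$ we add a half-open arc
$J\subset C$, together with $\tau(C\setminus J)$. Then
\[
\Sigma=A\sqcup\tau A ,
\]
and each of $A$, $\tau A$ meets every circle in a half-open arc.

\section{Euler characteristics of halves}\label{Half}

\subsection{A local formula}
For a simplex $c\subset Z$ put $\mu(c)=1-\chi(P_c)$. The function $\mu$ vanishes off
$\Sigma$. It is constant on each arc and circle, and its values on the strata are
preserved by $\sigma$. If $B\subset Z$ is a union of simplices, then
\begin{equation}\label{e:local}
\chi(P\cup B)=\chi(P)+\sum_{c_0<\dots<c_j\ \text{in}\ B}(-1)^j\mu(c_j).
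\end{equation}
Indeed, $P$ is open, so in a chain of simplices of $P\cup B$ the members of $B$ come
first. The chains whose part in $B$ is $c_0<\dots<c_j$ contribute
$(-1)^j(1-\chi(P_{c_j}))$.

\subsection{Halves}
A {\it half} of a $\tau$-invariant union of simplices $W$ is a union of simplices $Y$
with $W=Y\sqcup\tau Y$.

\begin{lem}\label{l:half}
Every half of $S$ has odd Euler characteristic.
\end{lem}

\begin{proof}
The set of points whose last nonzero coordinate is positive is a contractible half.
So it suffices to replace one simplex $c$ of a half $Y$ by $\tau c$. The link of the
barycenter of $c$ in the barycentric subdivision is a sphere. Let $L$ and $L'$ be its
full subcomplexes spanned by the vertices in $Y$ and in $\tau Y$. Removing $c$ changes
$\chi$ by $\chi(L)-1$, and adding $\tau c$ changes it by $1-\chi(L')$. By Alexander
duality $\chi(L)\equiv\chi(L')\pmod2$.
\end{proof}

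\subsection{The basic congruence}
Fix a half $E$ of $Z\setminus\Sigma$, and consider the two halves
\begin{equation}\label{e:Y}
Y_0=P\cup A\cup E,\qquad Y_1=P\cup\tau A\cup E
\end{equation}
of $S$. Define
\[
\nu=\sum_{v<e,\ v\notin A,\ e\subset A}\mu(e),
\]
where $v$ runs over the vertices and $e$ over the edges of $\Sigma$.

\begin{prop}\label{p:nu}
The number $\chi(\overline P)$ is even, and $\nu\equiv n+1\pmod2$.
\end{prop}

\begin{proof}
For $B\subset\Sigma$ let $I(B)=\sum_{v\in B}\mu(v)-\sum_{e\subset B}\mu(e)$ be the
Euler integral of $\mu$ over $B$. An arc $a$ contributes $-\mu(a)$, and a half-open arc
in a circle contributes $0$. Since $\sigma\cA=\tau\cA$ and $\sigma$ preserves $\mu$, we
have $I(A)=I(\tau A)$. By \eqref{e:local},
\[
\chi(\overline P)=\chi(P)+2I(A),\qquad \chi(Y_0)=\chi(P)+I(A)+\nu .
\]
Thus $\chi(Y_0)=\frac12\big(\chi(P)+\chi(\overline P)\big)+\nu$, and this is odd by Lemma
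\ref{l:half}. The complement $N$ of $\overline P$ is homeomorphic to $P$. By Alexander
duality $\chi(\overline P)=2-\chi(P)$ for $n$ odd, and $\chi(\overline P)=\chi(P)$ for
$n$ even. Now apply \eqref{e:even}.
\end{proof}

If $d(X)\le0$ then $\nu=0$. This proves Theorem \ref{t:main}(a) for $n$ even.

\section{Odd dimensions. The semicharacteristic}\label{Semi}

In this section $n=2k+1$, so $m=2k$. For a half $Y$ of $S$ put
$\delta(Y)=\sum_{i<k}b_i(Y)$.

\subsection{Comparison of two halves}
Let $T$ be the poset of simplices of $S$. The order complex of $T\times\{0<1\}$
triangulates $S\times[0,1]$.

\begin{prop}\label{p:semi}
Let $Y_0$, $Y_1$ be any two halves of $S$, and let $Q$ be the subposet
$(Y_0\times0)\cup(Y_1\times1)$ of $T\times\{0<1\}$. Then
\[
\delta(Y_0)+\delta(Y_1)\equiv\chi(Q)+1\pmod2 .
\]
\end{prop}

\begin{proof}
Let $F$ be the piecewise linear function on $S\times[0,1]$ equal to $1$ at the vertices
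in $Q$ and to $-1$ at the others. Then $F\circ\tau=-F$. So $V=F^{-1}(0)/\tau$ is a compact
$2k$-dimensional submanifold of $\RP^m\times[0,1]$, dual to the generator $w$ of
$H^1(\RP^m)$. The sets $\{F\ge0\}$ and $\{F\le0\}$ are both homotopy equivalent to $Q$.
Therefore $2=2\chi(Q)-2\chi(V)$, that is, $\chi(V)=\chi(Q)-1$.

Write $\partial V=M_0\sqcup M_1$, with $M_j\subset\RP^m\times j$. The complement of $M_j$ in
$\RP^m$ is homotopy equivalent to $Y_j$, so $H^{i+1}(\RP^m,M_j)\cong H_{m-1-i}(Y_j)$. Since
$w^{m-1}\neq0$ on $M_j$, the map $H^i(\RP^m)\to H^i(M_j)$ is injective for $i<m$. The exact
sequence of the pair and Poincar\'e duality on $M_j$ give
\[
b_0(M_j)=b_0(Y_j),\qquad b_i(M_j)=1+b_i(Y_j)\quad(0<i<m).
\]
So the semicharacteristic $\sum_{i<k}b_i(\partial V)$ is congruent to
$\delta(Y_0)+\delta(Y_1)$ mod 2.

By \cite[Lemma 5.9]{km}, the semicharacteristic of $\partial V$ plus $\chi(V)$ is congruent
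mod 2 to the rank of the intersection form on $H_k(V)$. The total Stiefel--Whitney class of
$V$ is $(1+w)^{2k}$, which is the same polynomial in $w$ as for $\RP^{2k-1}$. Hence the $k$th
Wu classes of $V$ and of $\RP^{2k-1}$ are the same multiple of $w^k$. On $\RP^{2k-1}$ this Wu
class vanishes and $w^k$ does not. So the $k$th Wu class of $V$ vanishes. The intersection
form is therefore alternating, and its rank is even.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} for $n$ odd}
We return to the halves \eqref{e:Y}.

\begin{lem}\label{l:betti}
The sets $Y_0$ and $Y_1$ have the same Betti numbers.
\end{lem}

\begin{proof}
Adding a simplex $c$ to a union of simplices attaches a cone to its order complex. The
homology is unchanged if the base of this cone is acyclic. Add the simplices $c$ of $E$ to
$P\cup A$ in order of increasing dimension. At each step the base is a join with the acyclic
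factor $P_c$. So $Y_0$ has the homology of $P\cup A$.

Within a circle, we may also add an edge when exactly one of its vertices is present, for
the base is then a cone. We may add a vertex $v$ when exactly one of its edges $e$ is present,
for the base is then the mapping cone of $P_e\subset P_v$. Hence $Y_0$ has the homology of
$P\cup A_0\cup F$, where $F$ consists of one point on each circle. By the same two moves, after
subdivision, these points can be chosen arbitrarily.

Now let $F$ consist of one point on each cone $\widehat C$. Then
$\widehat P\cup\widehat A_0\cup F$ retracts radially onto its intersection with the graph of a
positive continuous function on $S$ passing through $F$. So it has the homology of $Y_0$.
Likewise $\widehat P\cup\tau\widehat A_0\cup\sigma F$ has the homology of $Y_1$. The map
$\sigma$ is a homeomorphism between these two spaces.
\end{proof}

The count which gave \eqref{e:local} also computes $\chi(Q)$. Each simplex of $\Sigma$ occurs
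in $Q$ exactly once. A pair $v<e$ in $\Sigma$ is a chain of $Q$ unless $v\in\tau A$ and
$e\subset A$. Therefore
\[
\chi(Q)=\chi(\overline P)+\nu ,
\]
which is even by Proposition \ref{p:nu}. But Proposition \ref{p:semi} and Lemma \ref{l:betti}
show that $\chi(Q)$ is odd. This contradiction proves Theorem \ref{t:main} for $n$ odd.

\section{Dimensions divisible by 4. The signature}\label{Sign}

In this section $n=2k+2$ with $k$ odd, and cohomology has real coefficients. We show that $\nu$
is even, contrary to Proposition \ref{p:nu}. Let $\cA'$ be the set of arcs in $\cA$ which join a
node in $\cA$ to a node not in $\cA$. By the definition of $A$,
\begin{equation}\label{e:nu}
\nu\equiv\sum_{a\in\cA'}\mu(a)+\sum_{\text{circles }C}\mu(C)\pmod2 .
\end{equation}

\subsection{Signature of a bilinear form}\label{Forms}
We use the classical decomposition of a bilinear form by its asymmetry \cite{rie}. Let $B$ be a
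nonsingular bilinear form, not necessarily symmetric, on a finite-dimensional real vector space
$W$. Define the isometry $T$ by $B(y,x)=B(x,Ty)$. Then $W$ is the orthogonal sum of the
generalized eigenspace $W_1$ of $T$ for the eigenvalue $1$ and its invariant complement $W'$. The
symmetric form $B+B^t$ is nonsingular on $W_1$, and the alternating form $B-B^t$ is nonsingular on
$W'$. Let $s(B)$ be the signature of $B+B^t$ on $W_1$. It has the following properties.

(a) {\bf Parity}: $s(B)\equiv\dim W\pmod2$.

(b) {\bf Symmetry}: $s$ is additive, $s(B^t)=s(B)$, and $s(-B)=-s(B)$.

(c) {\bf Vanishing}: if $B$ is zero on a subspace $K$ of half the dimension, then $s(B)=0$.

Properties (a) and (b) are immediate. In (c), $K$ is its own right orthogonal, so it is
$T$-invariant. Hence $K$ is the sum of its intersections with $W_1$ and $W'$, and each of these has
half the dimension of the corresponding summand.

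\subsection{The local pairing}
Let $U\subset\R^n\setminus0$ be open. The set $U\setminus\widehat\Sigma$ is covered by the closures
in it of $U\cap\widehat P$ and $U\cap\widehat N$. These closures have the same cohomology as
$U\cap\widehat P$ and $U\cap\widehat N$, because $P_x$ and $N_x$ are acyclic for
$x\in Z\setminus\Sigma$. Cup product on their intersection, followed by the Mayer--Vietoris
coboundary, gives a pairing
\[
\langle\ ,\ \rangle:\ \tilde H^{k-1}(U\cap\widehat P)\times\tilde H^{k-1}(U\cap\widehat N)
\longrightarrow H^{2k-1}(U\setminus\widehat\Sigma).
\]
It is natural for restrictions and for homeomorphisms preserving $\widehat P$ and $\widehat N$.
Exchanging the roles of $P$ and $N$ multiplies the cup product by $(-1)^{k-1}$ and the coboundary by
$-1$. So it multiplies the pairing by $(-1)^k$.

On the cone over an arc or circle $a$, these groups define local systems $\cP$ and $\cN$, with stalks
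$\tilde H^{k-1}(P_e)$ and $\tilde H^{k-1}(N_e)$ for an edge $e\subset a$. The link of $e$ in $S$ is a
sphere $S^{2k-1}$, which is oriented once $a$ is oriented. The pairing then takes values in $\R$. It is
the Alexander duality pairing in this sphere, so it is perfect.

Alexander duality also gives $\tilde b_i(N_e)=\tilde b_{2k-2-i}(P_e)$. Hence the values of $\mu$ on
arcs and circles are preserved by $\tau$ as well as by $\sigma$. If $\widehat a$ is preserved by a
homeomorphism exchanging $\widehat P$ and $\widehat N$, then $\tilde b_i(P_e)=\tilde b_{2k-2-i}(P_e)$, so
\begin{equation}\label{e:rank}
\mu(a)\equiv\operatorname{rank}\cP\pmod2 .
\end{equation}

For an arc $a$ let $\cP_a$ and $\cN_a$ be the spaces of sections over $\widehat a$.

\begin{lem}\label{l:node}
Let $v$ be a node, and let $a$ run over the oriented arcs issuing from $v$. The images of
\[
\tilde H^{k-1}(P_v)\to\bigoplus_a\cP_a\qquad\text{and}\qquad
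\tilde H^{k-1}(N_v)\to\bigoplus_a\cN_a
\]
are the annihilators of each other for the sum of the pairings.
\end{lem}

\begin{proof}
Let $L$ be the link of $v$ in $S$, with small open balls removed about the points of $\Sigma$. It is a
punctured $2k$-sphere. Its boundary spheres correspond to the arcs $a$ and, up to a common sign, carry the
orientations given above. Put $P_L=P\cap L$ and $N_L=L\setminus P_L$. These sets have the cohomology of
$P_v$ and $N_v$. The pairing of two classes defined on $P_L$ and $N_L$ lies in $H^{2k-1}(L)$, so it vanishes
on $\partial L$. Thus the two images are orthogonal.

Conversely, suppose that $u\in H^{k-1}(N_L\cap\partial L)$ annihilates the first image. By Lefschetz duality
for the manifold $P_L$, the coboundary of $u$ in
\[
H^k(\partial L,N_L\cap\partial L)=H^k_c(\partial P_L)
\]
is the restriction of a class $y\in H^k_c(P_L)=H^k(L,N_L)$. The image of $y$ in $H^k(L)$ vanishes on
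$\partial L$. It is therefore zero, since $H^k(L)\to H^k(\partial L)$ is injective. So $y$ is the coboundary of
a class $u'\in H^{k-1}(N_L)$, and $u-u'|_{\partial L}$ comes from $H^{k-1}(\partial L)$. Such a class is zero in
the reduced cohomology of each boundary sphere.
\end{proof}

\subsection{The arcs}
The involutions $\sigma$ and $\tau$ fix $0$, so they preserve the direction of the rays over the nodes. Hence
they permute the oriented arcs, compatibly with their initial nodes and with the orientations of the strips
$\widehat a$. They preserve the orientation of $\R^n$, since $n$ is even.

Choose an odd integer $j$ such that $h=(\tau\sigma)^j$ acts on the finite set of nodes, oriented arcs and
circles with order a power of $2$. Then $h$ exchanges $\widehat P$ and $\widehat N$, $h\cA=\cA$,
$\sigma h\sigma=h^{-1}$, and $h\sigma$ is conjugate to $\tau$ by a power of $\tau\sigma$.

For an oriented arc $a$ fixed by $h$, define a nonsingular form on $\cP_a$ by
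\[
B_a(u,u')=\langle u,h^*u'\rangle ,
\]
and put $s(a)=s(B_a)$. Reversing the orientation gives $s(-a)=-s(a)$. By \eqref{e:rank} and the parity
property, $s(a)\equiv\mu(a)\pmod2$. For $u,u'\in\cP_{\sigma a}$,
\begin{equation}\label{e:sign}
B_a(\sigma^*u,\sigma^*u')=\langle u,(h^{-1})^*u'\rangle
=(-1)^k\langle u',h^*u\rangle=-B_{\sigma a}(u',u).
\end{equation}
Hence $s(\sigma a)=-s(a)$. The last equality is the only place where we use that $k$ is odd.

\begin{lem}\label{l:cycle}
If $h$ fixes the node $v$, then $\sum s(a)=0$, where the sum is over the $h$-fixed oriented arcs issuing from $v$.
\end{lem}

\begin{proof}
Consider the form $B(u,u')=\langle u,h^*u'\rangle$ on the sum of the spaces $\cP_a$ over all the oriented arcs
issuing from $v$. The map $h^*$ takes the first image of Lemma \ref{l:node} onto the second. So the first image
has half the dimension, $B$ vanishes on it, and $s(B)=0$. Now $B$ is an orthogonal sum over the orbits of $h$. A
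nontrivial orbit has even length, and $B$ vanishes on the sum of the spaces $\cP_{h^{2i}a}$. Such an orbit
contributes zero, again by the vanishing property.
\end{proof}

Let $\cE$ be the set of $h$-fixed oriented arcs which go from a node in $\cA$ to a node not in $\cA$. Add the
relations of Lemma \ref{l:cycle} over the $h$-fixed nodes in $\cA$. An arc with both ends in $\cA$ occurs with both
orientations, so $\sum_{a\in\cE}s(a)=0$. The map $a\mapsto-\sigma a$ is an involution of $\cE$. It preserves $s$, and it
exchanges the arcs in $\cA$ with the others. Therefore the sum of $s(a)$ over the arcs of $\cE$ which belong to $\cA$ is
zero. These are exactly the $h$-fixed members of $\cA'$, and the other orbits of $h$ in $\cA'$ have even length. So the
first sum in \eqref{e:nu} is even.

\subsection{The circles}
The group generated by $\sigma$ and $h$ acts on the circles through a $2$-group. So it suffices to show that $\mu(C)$ is
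even when both $\sigma$ and $h$ fix $C$. On the cylinder $\widehat C$, each of $\sigma$ and $\tau'=h\sigma$ is conjugate to a
half turn. Let $t$ generate the deck group of the universal cover, and choose lifts with
$\tilde\sigma^2=\tilde\tau'^2=t$. Then $\tilde h=\tilde\tau'\tilde\sigma^{-1}$ lifts $h$, and
\[
\tilde\sigma\tilde h\tilde\sigma^{-1}=\tilde\sigma\tilde\tau't^{-1}=\tilde h^{-1}.
\]
Define $B(u,u')=\langle u,\tilde h^*u'\rangle$ on the sections of $\cP$ over the universal cover. The calculation
\eqref{e:sign} shows that $\tilde\sigma^*$ is an isomorphism between $B$ and $-B^t$. Hence $s(B)=0$, and $\mu(C)$ is even by
\eqref{e:rank}.

Thus $\nu$ is even. This completes the proof of Theorem \ref{t:main}.

\section{The remaining dimensions. Construction of examples}\label{Ex}

Let $n=4l+2$ with $l\ge1$. Write the points of $\R^n$ as $(z,y)$, where $z=x_1+ix_2\in\C$ and
$y=(y',y'')\in\C^l\times\C^l$. Put $\rho=|y|^2$ and
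\[
H=(H_1,H_2,H_3)=\big(|y'|^2-|y''|^2,\ 2\operatorname{Re}(y'\cdot\overline{y''}),\
2\operatorname{Im}(y'\cdot\overline{y''})\big).
\]

\begin{thm}\label{t:ex}
The cones $X=\{f=0\}$ and $Y=\{g=0\}$, where
\begin{align*}
f&=(2x_1+x_2)\rho^2+x_1(|z|^2+\rho)H_1+x_2(|z|^2-4\rho)H_2+x_2\rho H_3,\\
g&=(x_1^2-x_2^2)\rho+2(|z|^2-\rho)H_1+\rho H_2,
\end{align*}
have $m(X)=5$, $m(Y)=4$, and $d(X)=d(Y)=1$. There is a semialgebraic bi-Lipschitz homeomorphism of $(\R^n,0)$ carrying $X$
onto $Y$.
\end{thm}

\subsection{Outline of the construction}
We have $|H|\le\rho$. For $(a,b)\in\R\times\R^3$, the quadratic form $a\rho+b\cdot H$ has eigenvalues $a\pm|b|$, each of
multiplicity $2l$. Let $D\subset\C$ be the closed unit disc, and let $C\subset S$ be the circle $y=0$. A smooth map
$Q=(a,b):D\to\R\times\R^3$ defines the function
\[
F_Q=a(z)\rho+b(z)\cdot H
\]
on $S$. Since $\rho=1-|z|^2$ on $S$, the restrictions of $f$ and $g$ have this form, for polynomial maps $Q_f$ and $Q_g$.

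Call $Q$ {\it admissible} if $|a|<|b|$ on $\partial D$ and $0$ is a regular value of $a(z)+b(z)\cdot H(u)$ on
$D\times S^{4l-1}$. This condition is open in the $C^1$ topology. It says that $F_Q$ has no critical zeros off $C$, and that
its Hessian normal to $C$ has signature $(2l,2l)$. Where $b\ne0$, regularity means that $0$ is a regular value of
$a^2-|b|^2$.

If $Q$ is admissible and $b$ has no zeros, we call the components of $\{a\ge|b|\}$ and of $\{a\le-|b|\}$ the {\it positive} and
{\it negative lobes}. We show that $Q_f$ and $Q_g$ can be deformed to maps with two discs of each sign as lobes (step 1). Any
two such maps are joined by an admissible path (step 2). Such a path gives a Nash diffeomorphism of $S$ between the zero sets
(step 3).

\subsection{Step 1. The lobes}
For both maps $|a|<|b|$ on $\partial D$. On the interior of $D$ we use the coordinate $\xi=z/\sqrt\rho=\sqrt s\,e^{i\theta}$,
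and we disregard positive factors.

For $Q_g$ we have $a=s\cos2\theta$ and $b=(2s-2,1,0)$. On the circle of radius $\sqrt s$, the maximum of $a^2-|b|^2$ is
$(s-1)(5-3s)$, and its other critical values are negative. So $Q_g$ is admissible. Its lobes are four discs in the annulus
$1\le s\le5/3$, two of each sign.

For $Q_f$ we have $a=2\xi_1+\xi_2$ and $b=\big((1+s)\xi_1,(s-4)\xi_2,\xi_2\big)$. For fixed $s$,
\[
a^2-|b|^2=\big(4-(1+s)^2\big)\xi_1^2+4\xi_1\xi_2-(s-4)^2\xi_2^2
\]
is a quadratic form in $\xi$ which is negative on the line $a=0$. Its determinant is $(s+3)(s-1)(s-4)^2-4$, which has alternating
signs at $s=-4,0,2,4,5$. So the determinant has three positive roots $s_1<s_2<s_3$, all simple. The larger eigenvalue $\lambda(s)$
is positive exactly on $[0,s_1)\cup(s_2,s_3)$, and it has simple zeros at the $s_i$.

The vector $b$ vanishes only at $\xi=0$. Choose $s_*\in(0,s_1)$ with $(s\lambda)'>0$ on $[0,s_*]$. Choose a smooth nonincreasing
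function $\kappa(s)$, with $\kappa(0)=1$ and support in $[0,s_*)$. Let $e(s)$ be the unit vector along $(0,1,4-s)$, which is orthogonal
to $b$. For $0\le t\le1$ put $b_t=b+t\kappa(s)e(s)$. On the circle of radius $\sqrt s>0$, the function $a^2-|b_t|^2$ has two critical
values: a negative minimum, and the maximum
\[
M_t(s)=s\lambda(s)-t^2\kappa(s)^2 .
\]
The positive zeros of $M_t$ are simple. They are $s_1,s_2,s_3$ and, for $t>0$, one more zero $s_0<s_*$. This gives regularity for
$\xi\ne0$. At $\xi=0$ we have $|a|<|b_t|$ if $t>0$, while for $t=0$ the derivative of $a+b\cdot H(u)$ in $\xi_1$ is $2+H_1(u)\ge1$. So
all the maps $(a,b_t)$ are admissible.

The vector $b_1$ has no zeros. Over each of the intervals $[s_0,s_1]$ and $[s_2,s_3]$, the set $\{|a|\ge|b_1|\}$ meets each circle in two
antipodal closed arcs, which shrink to points at the ends. The signs of $a$ on these arcs are opposite. Hence there are two lobes of each
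sign. Each is a compact surface which retracts onto the curve of midpoints, so it is a disc.

\subsection{Step 2. An admissible path}
Let $(a,b)$ be admissible, with $b$ nowhere zero. Divide by $|b|$, and then deform $b:D\to S^2$ to a fixed constant vector $e$. This is an
admissible deformation, and it does not move the lobes. So we may assume that the two maps of step 1 are $(a_0,e)$ and $(a_1,e)$.

Any two ordered systems of four disjoint smooth discs in the interior of $D$ are ambient isotopic. After composing $a_0$ with such an isotopy,
the two maps have the same positive lobes and the same negative lobes. Along the boundary of a lobe, $da_0$ and $da_1$ are then positive
multiples of each other. So the segment $\big((1-t)a_0+ta_1,e\big)$ is admissible.

Thus $Q_f$ and $Q_g$ are joined by an admissible path. By openness and the Weierstrass theorem, we may take it to be a polygonal path whose
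vertices are polynomial maps.

\subsection{Step 3. The homeomorphism}
Let $F_t$ be the family of functions on $S$ given by one segment of this path. Fix $t_0$ and put $F=F_{t_0}$. We show by Tougeron's method
\cite{tou} that, for $t$ near $t_0$, a Nash diffeomorphism of $S$ carries the zero set of $F_t$ onto that of $F$.

For small $\eta=(\eta_0,\eta')\in\R\times\R^n$ write
\[
(1+\eta_0)\,F\Big(\frac{x+\eta'}{|x+\eta'|}\Big)=F(x)+\phi(x)^T\eta+\eta^T\Gamma(x,\eta)\,\eta .
\]
Here $\Gamma$ is a Nash matrix, and the entries of $\phi$ are $F$ and the components of its gradient on $S$. In the ring of regular functions
on $S$, let $J$ be the ideal generated by these entries, and let $I$ be the ideal generated by the real coordinates of $y$. At a point off $C$,
both localize to the unit ideal. At a point of $C$ they have the same localization, by Nakayama's lemma and the nondegeneracy of the normal
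Hessian. A sum of squares of regular functions with no common zero is invertible, so $I=J$.

Since $\partial F_t/\partial t\in I^2$, we have $F_t-F=(t-t_0)\,\phi^Tc\,\phi$ for a regular matrix $c(x)$. By the implicit function theorem and
the compactness of $S$, the equation
\[
\Lambda+\Lambda^T\,\Gamma(x,\Lambda\phi)\,\Lambda=(t-t_0)\,c
\]
has a unique small solution $\Lambda(x,t)$ for $t$ near $t_0$. This solution is Nash, and it vanishes at $t=t_0$. Put $\eta=\Lambda\phi$ and
$\Theta(x)=(x+\eta')/|x+\eta'|$. Then $F_t=(1+\eta_0)\,F\circ\Theta$, and $\Theta$ is a Nash diffeomorphism for $t$ near $t_0$.

By connectedness of the path, a Nash diffeomorphism of $S$ carries $X\cap S$ onto $Y\cap S$. Its radial extension is the required semialgebraic
bi-Lipschitz homeomorphism.

\subsection{The multiplicities}
On the plane spanned by $(i,0)$ and $(0,u)$, where $|u|=1$ and $H(u)=(0,1,0)$, we have $f(ix_2,tu)=t^2x_2(x_2^2-3t^2)$. On the plane spanned by
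$(1,0)$ and $(0,u)$, where $|u|=1$ and $H(u)=(1,0,0)$, we have $g(x_1,tu)=t^2(3x_1^2-2t^2)$. A nonconstant semidefinite factor of $f$ or $g$ would
restrict to a constant multiple of $t^2$. It would then vanish at a point of $C$ and make the Hessian there semidefinite, which it is not. So $f$
and $g$ are products of distinct irreducible forms which change sign. They therefore generate the ideals of the germs $X$ and $Y$, and $m(X)=5$,
$m(Y)=4$.

For both cones $Z$ is smooth off $C$, and for $x\in C$ the set $P_x$ is homotopy equivalent to $S^{2l-1}$. Hence $\Sigma=C$. This completes the proof
of Theorem \ref{t:ex}.

\end{document}
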